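\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,threeparttable}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Cstar}{C_{*}}
\newcommand{\LL}{\mathcal{L}}

\title{Harmonic crossover schedules for vaccine trials with waning efficacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

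\begin{document}
\maketitle

\begin{abstract}
Placebo crossover gives every participant in a vaccine trial access to the vaccine, but it removes the group against which waning is ordinarily measured. Long-term efficacy remains identified. It has not been known when participants should cross over, or how much placebo time is needed. We answer both questions in the proportional-hazards model with an arbitrary calendar-time baseline and a nonparametric waning curve. With $N$ participants, at most $B$ units of placebo person-time and a curve of H\"older smoothness $\beta>1/2$, the minimax mean squared error for the log hazard ratio at the end of follow-up, over all adaptive schedules and all estimators, has order $N^{-2\beta/(2\beta+1)}+(\log B)^2/B$. When the second term dominates we determine the exact constant. It is attained by a harmonic schedule, in which the share of participants still on placebo falls in inverse proportion to time. A single crossover date, a continued placebo group and every schedule with a bounded number of crossover waves lose a power of $B$. With $T$ discrete periods, an unrestricted curve and mean delay $b$, the optimal variance is asymptotic to $3(\log T)^2/(\pi^2b)$, against at least $T/b$ for a single date. The model and the identification argument are established ones. What is new is the limit on precision and a schedule that reaches it: the mean wait for the vaccine can tend to zero without slowing the rate at which waning is learnt.
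\end{abstract}

\section{Introduction}\label{sec:intro}

In a placebo-controlled vaccine trial, efficacy at a given time since vaccination is estimated by comparing vaccinees with participants who have remained unvaccinated for just as long. Once the vaccine is known to work, that comparison is hard to justify. During the COVID-19 trials some argued that placebo groups should be kept in order to learn how long protection lasts \citep{who2021placebo}, while others set out when their members should be offered the vaccine \citep{wendler2020covid}; see also \citet{singh2022who}. \citet{follmann2021deferred} showed that the two aims are compatible in principle. If efficacy depends on time since vaccination and not on the calendar date, a trial in which the placebo group crosses over to vaccine still identifies the whole waning curve. The hazard ratio at a long exposure time is a product of ratios between earlier and later vaccinees, and the errors of the factors accumulate.

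Methods of analysis for such trials are well developed. \citet{fintzi2021assessing} fit log-linear and spline curves in a calendar-time Cox model; \citet{lin2021evaluating} estimate the curve nonparametrically; \citet{tsiatis2022estimating} allow for unblinding; and \citet{he2026modeling} allow site-specific baselines. The choice of schedule is less well understood. \citet[Section~4.1]{fintzi2021assessing} ask how efficiency depends on the length of the crossover interlude, and compare three designs by simulation. \citet{lin2021evaluating} compare four plans, which range from no crossover to rapid crossover, and \citet{he2026modeling} use the same four. To our knowledge there is no lower bound valid for all schedules, and no schedule has been shown to be optimal.

A related literature concerns irreversible treatments with continuous outcomes. \citet{xiong2024optimal} optimise staggered rollouts for precision, and \citet{basse2023minimax} derive minimax designs under habituation. \citet{kenny2026factors} show that stepped wedges estimate long-term effects poorly and leave the optimal design for such estimands open. \citet{halkiewicz2026adequacy} show numerically that a wait-listed arm reduces the variance of time-averaged effects. These design criteria do not charge for the time that treatment is withheld, which is the main cost in a vaccine trial.

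We formalise the crossover question by fixing that cost. The trial may use at most $B$ units of placebo person-time and may spend them in any way, including adaptively. We obtain the following results.

\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item \emph{The price of a long horizon is a squared logarithm.} With $T$ periods, an unrestricted curve and mean delay $b$, the smallest variance for the last log hazard ratio is asymptotic to $3(\log T)^2/(\pi^2b)$. We give explicit bounds for every $T$. Under the optimal schedule the share on placebo in period $t$ is proportional to $1/t$.
\item \emph{In continuous time the error is almost parametric in the placebo time.} For a curve of smoothness $\beta>1/2$, the minimax risk over all adaptive schedules and all estimators has order $N^{-2\beta/(2\beta+1)}+(\log B)^2/B$. When the budget is the binding constraint, the risk is asymptotic to $3(\log B)^2/(4\pi^2\beta^2\mu B)$, where $\mu$ is the lower bound on incidence among those vaccinated at once. A fixed schedule attains this value.
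\item \emph{A vanishing mean delay is enough.} A trial matches the rate of an unrestricted placebo-controlled trial exactly when its mean delay is at least of order $N^{-1/(2\beta+1)}(\log N)^2$.
\item \emph{The schedules proposed so far lose a power of the budget.} A single crossover date or a continued placebo group has risk at least of order $B^{-2\beta/(2\beta+1)}$. With $K$ waves the risk is at least of order $B^{-4K\beta/(4K\beta+1)}$. Every fixed schedule that attains the optimal constant must, in the limit, spend its budget uniformly over the logarithm of the delay.
\end{enumerate}

Some of what we use is known. The model and the product of within-period ratios come from \citet{follmann2021deferred} and \citet{fintzi2021assessing}. That a contrast free of period effects has zero total weight in each period, and so reaches long exposures only through a chain of differences, is set out by \citet[Lemma~1 and Proposition~2]{halkiewicz2026adequacy}. Reading such contrasts as flows in a network is standard for block designs \citep{bailey2009combinatorics}. Our lower bounds use the duality of \citet{elfving1952optimum} and the van Trees inequality \citep{gill1995applications}. We add an explicit random chain of comparisons that is optimal to first order, a logarithmic perturbation of the curve that no schedule can detect cheaply, and an estimator that remains accurate when most groups have very few cases.

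\Cref{sec:setup} describes the problem. \Cref{sec:period} treats discrete periods, where the mechanism is easiest to see, and \cref{sec:minimax} gives the minimax risk. \Cref{sec:waves} compares schedules, \cref{sec:extensions} gives two extensions, and \cref{sec:discussion} discusses the consequences. All proofs are in Appendix~\ref{app:proofs}; no result relies on simulation.

\section{Schedules, model and estimand}\label{sec:setup}

\subsection{Schedules}

A cohort of $N$ participants is followed over calendar time $(0,1]$. Participant $i$ is vaccinated after a delay $D_i\in[0,1]$, where $D_i=1$ means at the end of follow-up. A \emph{schedule} is a rule for choosing the delays. It is \emph{fixed} if they are set in advance. In general each $D_i$ may be any stopping time for the filtration generated by all cases in the trial and by external randomisation. A schedule has \emph{budget} $B$ if
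\begin{equation}\label{eq:budget}
\E\sum_{i=1}^N D_i\le B
\end{equation}
under every parameter value considered. The budget $B=N$ imposes no restriction.

\subsection{Model and estimand}

Cases in participant $i$ occur with intensity
\begin{equation}\label{eq:model}
\lambda(t)\,r(t-D_i),\qquad r(s)=\begin{cases}e^{f(s)},&0<s\le1,\\ 1,&s\le0.\end{cases}
\end{equation}
Here $\lambda$ is the incidence without vaccine, and $1-r(s)$ is the efficacy at exposure time $s$. Participants remain at risk after a case, so under a fixed schedule their cases form independent Poisson processes. \Cref{prop:first} covers trials that count first cases only. The estimand is $f(1)$, the log hazard ratio at the longest exposure.

For $\beta>0$ and $k=\lceil\beta\rceil-1$, the H\"older norm on $(0,1]$ is
\[
\lVert g\rVert_\beta=\sum_{j=0}^k\sup_s|g^{(j)}(s)|+\sup_{s\ne s'}\frac{|g^{(k)}(s)-g^{(k)}(s')|}{|s-s'|^{\beta-k}} .
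\]
Fix $\beta>1/2$, a planning curve $f_0$ with $\lVert f_0\rVert_\beta<\infty$, and constants $L,\mu>0$. The parameter set is
\[
\Theta=\big\{(\lambda,f):\ \lambda\text{ integrable},\ \lVert f-f_0\rVert_\beta\le L,\ \lambda(t)r(t)\ge\mu\text{ for all }t\in(0,1]\big\}.
\]
The last condition bounds from below the incidence among participants vaccinated at once. The baseline need not be smooth. Since $f_0$ is arbitrary and $L$ may be small, the results apply near any waning curve.

\begin{definition}[Minimax risk]
The risk $R(N,B)$ is the infimum of $\sup_\Theta\E\{\hat f-f(1)\}^2$ over all schedules with budget $B$ and all estimators $\hat f$.
\end{definition}

We write $\gamma=2\beta/(2\beta+1)$ and $H_k=\sum_{j=1}^k1/j$, with $H_0=0$. Logarithms are natural.

\section{Discrete periods}\label{sec:period}

\subsection{Chains of comparisons}

Suppose first that there are $T$ periods and that a share $p_d$ of participants is delayed by $d\in\{0,\dots,T\}$ periods. The number of cases in group $d$ and period $t$ is Poisson with mean $Np_d\lambda_tr_{t-d}$, where $r_s=1$ for $s\le0$ and the other parameters are unrestricted. As a planning value, take incidence to be the same in all groups and periods, with $m$ cases expected per period. The large-sample variance of the maximum likelihood estimator of $\log r_T$ is then $V(p)/m$, where
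\begin{equation}\label{eq:V}
V(p)=\sup_g\frac{g_T^2}{\sum_{t=1}^T\Var_p(g_{t-D})}=\min_w\sum_{t,d}\frac{w_{td}^2}{p_d}.
\end{equation}
The supremum is over sequences with $g_s=0$ for $s\le0$, and $D$ has law $p$. The minimum is over contrasts $w$ such that $\sum_dw_{td}=0$ in every period and $\sum_{t,d}w_{td}g_{t-d}=g_T$ for every such $g$. The first expression is the inverse Fisher information and the second is its Gauss--Markov form.

If a share $b/d$ crosses over after $d$ periods and everyone else is vaccinated at once, there is only one contrast. It compares exposure $T$ with $T-d$, then $T-d$ with $T-2d$, and so on, and gives
\begin{equation}\label{eq:single}
V(p)=\frac{\lceil T/d\rceil}{(b/d)(1-b/d)}\ge\frac Tb .
\end{equation}
A short delay allows a large group but requires many links. A long delay requires few links but allows only a small group. The two effects cancel.

With several delays there are many chains, and they can be averaged. Measure position by $x=T-s$, the distance of exposure $s$ from the target. A step from $x$ to $x+d$ compares, in period $T-x$, those vaccinated at once with those delayed by $\min(d,T)$ periods. A chain ends when it reaches a position $x\ge T$, which represents the unvaccinated state. Every random chain started at $0$ defines a contrast. A good one takes short steps at first, using large groups that cost little. When it comes to need the small groups with long delays, its position is already spread over many periods, so it averages many of their cases.

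\subsection{The harmonic schedule}

\begin{definition}[Harmonic schedule]
For $0<b<H_T$ and $\kappa=b/H_T$, the harmonic schedule has $p_0=1-\kappa$, $p_d=\kappa/\{d(d+1)\}$ for $1\le d<T$, and $p_T=\kappa/T$.
\end{definition}

The share on placebo in period $t$ is $\kappa/t$, and the mean delay is $b$. We pair this schedule with the Markov chain on $\{0,1,2,\dots\}$ whose transition probabilities, for $x,d\ge1$, are
\begin{equation}\label{eq:P}
P(0,d)=\frac6{\pi^2}\,\frac{H_d}{d(d+1)},\qquad P(x,x+d)=\frac{x}{H_x}\,\frac{H_{x+d}-H_x}{d(d+1)} .
\end{equation}

\begin{lemma}[The harmonic chain]\label{lem:chain}
The rows of $P$ sum to one. Started at $0$, the chain visits $x\ge1$ with probability $\omega(x)=3H_x/(\pi^2x)$. With $\omega(0)=1$ and $I(x,d)=\omega(x)P(x,x+d)$,
\[
\sum_{x\ge0}\omega(x)^2=\frac{57}{40},\qquad \sum_{x=0}^{T-1}\sum_{d\ge1}d(d+1)I(x,d)^2\le\frac3{\pi^2}(\log T+4.4).
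\]
\end{lemma}

\begin{theorem}[Optimal variance with discrete periods]\label{thm:period}
Let $0<b<H_T$. Every schedule with mean delay at most $b$ satisfies
\[
V(p)\ge\frac3{\pi^2}\,\frac{\log^2(2T+1)}b .
\]
The harmonic schedule satisfies
\[
V(p)\le\frac3{\pi^2}\,\frac{H_T(\log T+4.4)}b+\frac{57}{40(1-b/H_T)} .
\]
Hence, for fixed $b$ and $T\to\infty$, the harmonic schedule is asymptotically optimal, with variance $\{1+o(1)\}\,3\log^2T/(\pi^2b)$.
\end{theorem}

The harmonic schedule has a crossover in every period. A version with few dates keeps the order of the variance.

\begin{proposition}[Doubling schedule]\label{prop:doubling}
Let $T=2^K$ and $0<b<(K+2)/2$. Delay a share $b/\{(K+2)2^k\}$ by $2^k$ periods for $k=0,\dots,K-1$, and a share $2b/\{(K+2)T\}$ by $T$ periods. Vaccinate the rest at once. The mean delay is $b$, and
\[
V(p)\le\frac{(K+2)^2}{4b}+\frac{3}{2\{1-2b/(K+2)\}} .
\]
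As $T\to\infty$, this bound is $\pi^2/(12\log^22)\approx1.71$ times the optimum.
\end{proposition}

\Cref{tab:period} evaluates these expressions at $b=1/2$, the budget of a trial that randomises equally and crosses over after one period.

\begin{table}[t]
\centering
\begin{threeparttable}
\caption{Variance $V(p)$ for the last log hazard ratio at mean delay $b=1/2$.}
\label{tab:period}
\small
\begin{tabular}{@{}lcccc@{}}
\toprule
Schedule & $T=8$ & $T=16$ & $T=32$ & $T=64$\\
\midrule
Half cross over after one period & 32.0 & 64.0 & 128.0 & 256.0\\
Small placebo group kept to the end & 17.1 & 33.0 & 65.0 & 129.0\\
Doubling schedule, upper bound & 14.4 & 19.8 & 26.3 & 33.8\\
Harmonic schedule, upper bound & 12.5 & 16.5 & 21.1 & 26.3\\
\addlinespace
Any schedule, lower bound & 4.8 & 7.4 & 10.5 & 14.3\\
\bottomrule
\end{tabular}
\begin{tablenotes}\footnotesize
\item From \eqref{eq:single}, \cref{prop:doubling} and \cref{thm:period}; bounds are rounded outwards. Incidence is equal in all groups. If efficacy stays high, placebo cases are relatively more frequent, which favours the second row at small $T$.
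\end{tablenotes}
\end{threeparttable}
\end{table}

\section{The minimax risk}\label{sec:minimax}

\Cref{thm:period} is a large-sample calculation for a given number of periods and equal incidence. In model \eqref{eq:model} the resolution must increase with the information, incidence varies, and most combinations of group and period contain few cases or none. The squared logarithm and the factor $3/\pi^2$ nevertheless persist.

\begin{theorem}[Minimax risk]\label{thm:main}
Let $\beta>1/2$.
\begin{enumerate}[label=(\roman*)]
\item There are constants $c,C>0$, depending only on $(\beta,f_0,L,\mu)$, such that for all $3\le B\le N$,
\[
c\Big(N^{-\gamma}+\frac{\log^2B}B\Big)\le R(N,B)\le C\Big(N^{-\gamma}+\frac{\log^2B}B\Big).
\]
\item If $B\to\infty$ and $B=o(N^\gamma\log^2N)$, then
\[
R(N,B)=\{1+o(1)\}\,\Cstar\frac{\log^2B}B,\qquad \Cstar=\frac3{4\pi^2\beta^2\mu}.
\]
\end{enumerate}
Both upper bounds are attained by a fixed schedule that depends only on $(N,B,\beta)$.
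\end{theorem}

The schedule is harmonic, with $T=B^{1/(2\beta)+o(1)}$ periods. It also contains a few groups with very short delays, which use a vanishing fraction of the budget. The estimator averages products of case ratios over the chain \eqref{eq:P}. It is computed by a recursion in calendar time and takes a logarithm only at the end, so empty cells cause no difficulty.

\begin{corollary}[Placebo time needed]\label{cor:needed}
As $N\to\infty$ with $3\le B\le N$, we have $R(N,B)=O\{R(N,N)\}$ if and only if the mean delay $B/N$ is bounded below by a positive multiple of $N^{-1/(2\beta+1)}\log^2N$.
\end{corollary}

The lower bounds come from perturbing the curve by a multiple of $g$ and the log baseline by the opposite amount. This leaves the incidence among those vaccinated at once unchanged, so only delayed participants carry information. Write $r_0$ for the hazard ratio of $f_0$.

\begin{lemma}[Information bound]\label{lem:info}
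Let $g$ be a function on $(0,1]$, extended by zero to $(-\infty,0]$, and let $a>0$ satisfy $a\lVert g\rVert_\beta\le L$. For $|\theta|\le a$ put $f_\theta=f_0+\theta g$ and $\lambda_\theta=\mu e^{-f_\theta}$. For every schedule and every estimator of $f(s)$, the maximum mean squared error over this subset of $\Theta$ is at least $g(s)^2/(\mathcal I+\pi^2/a^2)$, where
\[
\mathcal I=\mu e^{2a\lVert g\rVert_\infty}\sup_{|\theta|\le a}\E_\theta\sum_{i=1}^N\int_0^1\{g(t)-g(t-D_i)\}^2\,\frac{r_0(t-D_i)}{r_0(t)}\,dt .
\]
\end{lemma}

\begin{remark}[Why adaptation does not help]
The least favourable $g(t)$ is a truncated form of $-\log(1-t)$. Because
\begin{equation}\label{eq:integral}
\int_0^\infty\log^2(1+D/x)\,dx=\frac{\pi^2}3D\qquad\text{for every }D>0,
\end{equation}
every delay buys at most the same amount of information about this perturbation per unit of placebo time, to first order. The bound holds for each realised delay, however it was chosen.
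\end{remark}

\section{Crossover in waves}\label{sec:waves}

Say that a fixed schedule has \emph{$K$ waves with dispersion $c_0$} if the participants with $D_i>0$ can be divided into at most $K$ classes such that, within each class, the mean of $D_i^2$ is at most $c_0$ times the squared mean of $D_i$. A common date has dispersion $1$, a uniformly distributed delay has $4/3$, and an exponentially distributed delay has $2$. A continued placebo group counts as one wave. With simultaneous entry, the plans of \citet{follmann2021deferred}, \citet{fintzi2021assessing} and \citet{lin2021evaluating} all have this form.

\begin{theorem}[Boundedly many waves]\label{thm:waves}
Consider a fixed schedule with budget $B\ge3$, any $N$ and any estimator of $f(1)$.
\begin{enumerate}[label=(\roman*)]
\item If all positive delays are equal, the maximum risk over $\Theta$ is at least $cB^{-2\beta/(2\beta+1)}$.
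\item If the schedule has $K$ waves with dispersion $c_0\ge1$, the maximum risk is at least $(c/c_0)B^{-4K\beta/(4K\beta+1)}$.
\end{enumerate}
The constant $c>0$ depends only on $(\beta,f_0,L,\mu)$.
\end{theorem}

For a Lipschitz curve, a root mean squared error of $\epsilon$ therefore requires placebo time of order at least $\epsilon^{-3}$ with one date, $\epsilon^{-5/2}$ with one interlude, and $\epsilon^{-9/4}$ with an interlude and a continued placebo group. These bounds hold however the dates and group sizes are tuned. In a large enough cohort the harmonic schedule needs only order $\epsilon^{-2}\log^2(1/\epsilon)$.

The next result shows that the way in which the harmonic schedule divides its budget is forced.

\begin{theorem}[Equal spending on every scale]\label{thm:unique}
In the setting of \cref{thm:main}(ii), suppose that a sequence of fixed schedules and estimators has maximum risk $\{1+o(1)\}\Cstar\log^2B/B$. Let $\Pi_B$ place mass $D_i/B$ at the point $2\beta\log(1/D_i)/\log B$, for each $i$ with $D_i>0$. Then $\Pi_B$ converges weakly to the uniform distribution on $[0,1]$.
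\end{theorem}

\section{First cases and shorter exposures}\label{sec:extensions}

Many trials follow each participant only until the first case. This changes the risk by at most the reciprocal of the smallest probability of remaining free of disease, a factor close to one when the disease is rare.

\begin{proposition}[First cases only]\label{prop:first}
Suppose that observation of each participant stops at the first case. Restrict $\Theta$ by requiring $\sup_{0\le d\le1}\int_0^1\lambda(t)r(t-d)\,dt\le\Lambda$, where $\Lambda$ is such that the inequality is strict at $(\mu/r_0,f_0)$. Then \cref{thm:main}(i) continues to hold, with constants that also depend on $\Lambda$. In the setting of \cref{thm:main}(ii), every limit point of $R(N,B)/(\Cstar\log^2B/B)$ lies in $[1,e^\Lambda]$.
\end{proposition}

\begin{proposition}[Shorter exposures]\label{prop:interior}
If the estimand is $f(s)$ for a fixed $s\in(0,1)$, then \cref{thm:main}(i) continues to hold, with constants that also depend on $s$. In the setting of \cref{thm:main}(ii), every limit point of the minimax risk divided by $\Cstar\log^2B/B$ lies in $[1/3,1]$.
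\end{proposition}

\section{Discussion}\label{sec:discussion}

\subsection{Implications for crossover plans}

The results suggest three rules for trials in which durability is a main aim and placebo time is scarce.

First, the plan should mix delays of very different lengths. Short delays alone and long delays alone are both inefficient, by \eqref{eq:single} and \cref{thm:waves}.

Second, each doubling of the delay should receive about the same person-time, so that group sizes halve as delays double (\cref{thm:unique}). \Cref{prop:doubling} achieves this with few dates and a bounded loss.

Third, only a few participants need to wait long. Under the harmonic schedule the group kept on placebo to the end is smaller, by the factor $H_T$, than a continued placebo group with the same budget.

\subsection{Relation to existing work}

\citet{follmann2021deferred} found that estimates after crossover are less reliable than those of a trial that keeps its placebo group. \Cref{cor:needed} shows that, in terms of rates, the loss can be avoided by a suitable schedule. \citet{fintzi2021assessing} found by simulation that a longer interlude helps somewhat. \Cref{thm:waves}(ii) shows that no choice of its length is enough for a nonparametric curve.

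The balance between precision and the cost of inferior treatment is also studied in adaptive experiments \citep{qin2024optimizing}, where the outcome does not depend on the length of exposure. Equal effort on every scale is a familiar idea from multilevel Monte Carlo \citep{giles2008multilevel}, where it also produces a squared logarithm, and from small-world networks \citep{kleinberg2000navigation}. The chain \eqref{eq:P} resembles the harmonic descent chain of \citet{aldous2024harmonic}, but it has different transitions and we use none of their results.

\subsection{Limitations}

Like other crossover analyses, ours assumes that the same waning curve applies whatever the date of vaccination. New variants can violate this assumption, and a continued placebo group does not need it. We do not model unobserved differences in susceptibility, herd effects, dropout or changes of behaviour after unblinding. All participants are eligible at time zero; staggered entry creates differences in exposure time that our budget would count as delay. The budget measures total waiting and places no limit on the wait of any one person, and blinding a schedule with many dates would require sham visits. The schedule in \cref{thm:main} depends on $\beta$, and the logarithmic asymptotics are approached slowly. We have not treated $\beta\le1/2$, and the exact constant in \cref{prop:interior} remains open.

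\subsection{Conclusion}

In model \eqref{eq:model}, learning how long a vaccine protects does not require a large group to stay on placebo. When delays are spread evenly over all time scales, the error at the end of follow-up is within a squared logarithm of the reciprocal of the placebo time, until the size of the cohort becomes the limit. No schedule does better.

\appendix
\section{Proofs}\label{app:proofs}

The constants $c,C>0$ may change from line to line and do not depend on $N$, $B$, the schedule or the element of $\Theta$. We write $\lVert\cdot\rVert_2$ for the $L^2$ norm and $F=\lVert f_0\rVert_\beta+L$, so that $|f|\le F$ on $\Theta$. Identity \eqref{eq:integral} follows from
\[
\int_0^\infty\frac{\log^2(1+t)}{t^2}\,dt=2\int_0^\infty\frac{\log(1+t)}{t(1+t)}\,dt=\frac{\pi^2}3 .
\]
We use two further facts. The function $x\mapsto\log^2(1+d/x)$ is convex, so its value at $x+\frac12$ is at most its integral over $[x,x+1]$. The function $t\mapsto t^{-1}\log(1+t/x)$ is decreasing.

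\paragraph{Proof of \cref{lem:chain}.} Since $\sum_{d\ge k}1/\{d(d+1)\}=1/k$,
\[
\sum_{d\ge1}\frac{H_{x+d}-H_x}{d(d+1)}=\sum_{k\ge1}\frac1{k(x+k)} .
\]
This equals $H_x/x$ for $x\ge1$ and $\pi^2/6$ for $x=0$, so the rows sum to one. With $\omega$ defined by the stated formula,
\begin{equation}\label{eq:I}
I(x,d)=\frac3{\pi^2}\,(1+\one\{x=0\})\,\frac{H_{x+d}-H_x}{d(d+1)} .
\end{equation}
For $y\ge1$,
\[
\sum_{d=1}^y\frac{H_y-H_{y-d}}{d(d+1)}=\sum_{k=1}^y\frac1{y+1-k}\Big(\frac1k-\frac1{y+1}\Big)=\frac{H_y}{y+1}.
\]
Counting the term $d=y$ twice, as \eqref{eq:I} requires, gives
\[
\sum_{d=1}^yI(y-d,d)=\frac3{\pi^2}\Big\{\frac{H_y}{y+1}+\frac{H_y}{y(y+1)}\Big\}=\omega(y).
\]
This is the recursion that determines the visiting probabilities.

We use the Euler sums $\sum_kH_k/k^2=2\zeta(3)$ and $\sum_kH_k^2/k^2=17\pi^4/360$ \citep{flajolet1998euler}. The second gives $\sum_x\omega(x)^2=1+17/40$. Put $E_x=\sum_{d\ge1}(H_{x+d}-H_x)^2/\{d(d+1)\}$. Then $E_0=\sum_k(H_k^2-H_{k-1}^2)/k=3\zeta(3)$. By convexity of $1/y$ we have $H_{x+d}-H_x\le\log\{1+d/(x+\frac12)\}$, so
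\begin{equation}\label{eq:Ex}
E_x\le\int_0^\infty t^{-2}\log^2\Big(1+\frac t{x+\frac12}\Big)\,dt=\frac{\pi^2}{3(x+\frac12)} .
\end{equation}
The double sum in the lemma equals $(9/\pi^4)(4E_0+\sum_{x=1}^{T-1}E_x)$. This is at most $(3/\pi^2)\{36\zeta(3)/\pi^2+\log T\}$, and $36\zeta(3)/\pi^2<4.4$. \qed

\paragraph{Proof of \cref{thm:period}.} For the lower bound take $g_s=\log\{(T+\frac12)/(T-s+\frac12)\}$ for $1\le s\le T$, so that $g_T=\log(2T+1)$. For $t=T-x$ we have $0\le g_t-g_{t-d}\le\log\{1+d/(x+\frac12)\}$. By convexity and \eqref{eq:integral},
\[
\sum_t\Var_p(g_{t-D})\le\sum_dp_d\sum_t(g_t-g_{t-d})^2\le\frac{\pi^2}3\sum_dp_d\,d\le\frac{\pi^2}3b .
\]
Now apply the first expression in \eqref{eq:V}.

For the upper bound, in period $t=T-x$ put $w_{t0}=\omega(x)$, $w_{td}=-I(x,d)$ for $1\le d<T$, and $w_{tT}=-\sum_{d\ge T}I(x,d)$. These weights sum to zero. The sum $\sum w_{td}g_{t-d}$ is the expected total of $g_{T-x}-g_{T-x-d}$ over the steps of the chain, which telescopes to $g_T$. Since $p_T=\sum_{d\ge T}\kappa/\{d(d+1)\}$, the Cauchy--Schwarz inequality gives $w_{tT}^2/p_T\le\kappa^{-1}\sum_{d\ge T}d(d+1)I(x,d)^2$. Hence
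\[
V(p)\le\frac1\kappa\sum_{x<T}\sum_{d\ge1}d(d+1)I(x,d)^2+\frac1{1-\kappa}\sum_x\omega(x)^2,
\]
and \cref{lem:chain} completes the proof. \qed

\paragraph{Proof of \cref{prop:doubling}.} Start at $0$. For $k=0,\dots,K-1$ in turn, take a step of length $2^k$ with probability $\frac12$. Then take a step of length $T$. Before stage $k$ the position is uniform on $\{0,\dots,2^k-1\}$. The resulting contrast therefore has squared weights summing to $2^{-k-2}$ in the group with delay $2^k$, and to $1/T$ in the group with delay $T$. Dividing by the shares and adding gives $K(K+2)/(4b)+(K+2)/(2b)=(K+2)^2/(4b)$.

The undelayed group has share $1-2b/(K+2)$. Its weight is $1$ at $x=0$ and $2^{-j}$ for $2^{j-1}\le x<2^j$, so its squared weights sum to at most $3/2$. \qed

\paragraph{Proof of \cref{lem:info}.} Let $\Gamma_i(t)=g(t-D_i)-g(t)$, which is bounded and predictable. Under $\theta$, participant $i$ has intensity
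\[
\mu\,\frac{r_0(t-D_i)}{r_0(t)}\,e^{\theta\Gamma_i(t)} .
\]
By the likelihood formula for counting processes \citep[Section~II.7]{andersen1993statistical}, the likelihood is smooth in $\theta$, and the score is the sum over $i$ of the integrals of $\Gamma_i$ against the compensated counting processes. The score has mean zero, and its variance is the expected sum of the integrals of $\Gamma_i^2$ against the intensities. This variance is at most $\mathcal I$.

The van Trees inequality \citep{gill1995applications} states that the Bayes risk for an affine function of $\theta$ with slope $g(s)$ is at least $g(s)^2$ divided by the sum of the mean Fisher information and the information of the prior. Take the prior density $a^{-1}\cos^2\{\pi\theta/(2a)\}$ on $[-a,a]$, whose information is $\pi^2/a^2$. \qed

\paragraph{Two families of perturbations.} Fix a smooth $\psi$ supported in $[-1,1]$, with $0\le\psi\le1$ and $\psi(0)=1$. For $0<w\le1$, the function $g(t)=\psi\{(1-t)/w\}$ vanishes for $t\le0$ and has $\lVert g\rVert_\beta\le Cw^{-\beta}$. Bounding its increments either by the size of its support or by its derivative gives $\int_0^1\{g(t)-g(t-D)\}^2dt\le C\min(w,D^2/w)$. \Cref{lem:info} with $a=cw^\beta$ shows that every schedule has maximum risk at least
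\begin{equation}\label{eq:bump}
c\Big\{\sup_\Theta\E\sum_i\min(w,D_i^2/w)+w^{-2\beta}\Big\}^{-1}.
\end{equation}

For the second family, fix a smooth $\varphi\ge0$, not identically zero, supported in $[\epsilon_0,1-\epsilon_0]$ for some $\epsilon_0>0$. Put
\[
\LL=\frac{\log B}{2\beta},\qquad \varphi_y=\varphi\Big(\frac{\log(1/y)}\LL\Big),\qquad G(x)=\int_x^\infty\varphi_y\,\frac{dy}y,\qquad g(t)=G(1-t).
\]
The function $G$ equals $\LL\int\varphi$ on $[0,x_0]$ and vanishes on $[x_1,\infty)$, where $x_0=e^{-(1-\epsilon_0)\LL}$ and $x_1=e^{-\epsilon_0\LL}$. For $k\ge1$ we have $|G^{(k)}|\le C_kx_0^{-k}$. Interpolating between consecutive derivatives gives $\lVert g\rVert_\beta\le C\LL x_0^{-\beta}=C\LL B^{(1-\epsilon_0)/2}$. With $a=B^{-1/2}\log B$ it follows that $a\lVert g\rVert_\beta\to0$ and $\pi^2/a^2=o(B)$ as $B\to\infty$.

Since $|\varphi_y-\varphi_D|\le C|\log(y/D)|/\LL$,
\[
\big|G(x)-G(x+D)-\varphi_D\log(1+D/x)\big|\le\frac C\LL\int_{x/D}^{x/D+1}|\log y|\,\frac{dy}y .
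\]
As a function of $x/D$, the last integral is square integrable on $(0,\infty)$. By \eqref{eq:integral}, uniformly in $D$,
\[
\int_0^\infty\{G(x)-G(x+D)\}^2dx\le D\Big(\frac{\pi^2}3\varphi_D^2+\frac C\LL\Big).
\]
The integrand vanishes unless $x=1-t\le x_1$. On that range the factor $r_0(t-D)/r_0(t)$ is $1+o(1)$ if $D\le x_1$. If $D>x_1$ the factor is bounded and $\varphi_D=0$. \Cref{lem:info} therefore shows that every schedule with budget $B$ has maximum risk at least
\begin{equation}\label{eq:logbound}
\frac3{\pi^2\mu}\;\frac{\LL^2(\int\varphi)^2}{\sup_\Theta\E\sum_{i:D_i>0}D_i\varphi_{D_i}^2+o(B)},
\end{equation}
where the term $o(B)$ does not depend on $N$ or on the schedule.

\paragraph{Proof of \cref{thm:main}: lower bounds.} Taking $w=N^{-1/(2\beta+1)}$ in \eqref{eq:bump} gives $R(N,B)\ge cN^{-\gamma}$. In \eqref{eq:logbound} take $\varphi\le1$ and use \eqref{eq:budget}, and then let $\int\varphi$ approach one. This gives $R(N,B)\ge\{1-o(1)\}\Cstar\log^2B/B$ as $B\to\infty$, uniformly in $N$. Bounded values of $B$ are covered because $R$ is non-increasing in $B$. \qed

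\paragraph{Proof of \cref{thm:main}: upper bounds.} Put $v=\log^2B/B$ and $\rho=N^{-\gamma}/v$. Until Step~6, assume that $B$ is large and $\rho\le\rho_0$, where $\rho_0\le1$ is a small constant depending only on $\beta$. In particular $N\ge B$. All terms $o(1)$ refer to $B\to\infty$ and are uniform in $N$ and over $\Theta$.

\emph{Step 1: the schedule.} Fix $\alpha$ with $\max\{1/2,1/(2\beta)\}<\alpha<1$. Let
\begin{gather*}
\eta=\max(\rho,1/\log B),\qquad \ell=\lceil\log B\rceil,\qquad T=\big\lceil\ell^{-1}(\eta v)^{-1/(2\beta)}\big\rceil,\qquad \Delta=\frac1{T+1},\\
h=\Delta/\ell,\qquad M=\lceil hB^\alpha\rceil,\qquad \delta=h/M,\qquad Q=\ell M=\Delta/\delta .
\end{gather*}
Because $1/N=(\rho v)^{1+1/(2\beta)}$ and $\eta\ge\rho$,
\begin{equation}\label{eq:sizes}
h^{2\beta}\sim\eta v,\qquad \frac1{Nh}\le2\rho v,\qquad H_T\sim\log T\sim\frac{\log B}{2\beta},\qquad \delta\sim B^{-\alpha}.
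\end{equation}
Both $M$ and $B/T$ exceed a positive power of $B$. Put $\nu=(1-3/\sqrt{\log B})\,B/(\Delta H_T)$, and form the following groups.
\begin{itemize}[leftmargin=1.5em]
\item For $d=1,\dots,T$, a \emph{harmonic group} has delay $d\Delta$. Its size is $\lceil\nu/\{d(d+1)\}\rceil$ for $d<T$ and $\lceil\nu/T\rceil$ for $d=T$.
\item For $k=1,\dots,2\ell-1$, a \emph{short group} has delay $kh$ and size $n'=\lceil\eta^{-1/2}B/(\ell^3h)\rceil$.
\item The \emph{reference group} consists of the remaining $n_0$ participants, who are vaccinated at once.
\end{itemize}
The harmonic groups use person-time at most $\nu\Delta H_T+T/2$. The short groups use at most $2\ell^2hn'\le2B/\sqrt{\log B}+2\ell^2h$. The total is at most $B$. By \eqref{eq:sizes}, the number of delayed participants is at most
\[
\nu+T+2\ell n'\le\frac{C\eta^{-1/2}}{hv}+T+2\ell\le\{C\rho^{1/2}+o(1)\}N,
\]
where $C$ depends only on $\beta$. We choose $\rho_0$ so that $n_0\ge N/2$.

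\emph{Step 2: case ratios.} For integers $0\le x<1/\delta$, let bin $x$ be the interval $(1-(x+1)\delta,\,1-x\delta]$. For all $x\ge0$ put $u_x=1/r(1-x\delta)$, so that $u_0=e^{-f(1)}$ and $u_x=1$ for $x\ge1/\delta$. Suppose that a group of size $n$ and delay $k\delta$ has $Y$ cases in bin $x$, and that the reference group has $Y^\circ$. Define
\[
S(x,k)=\frac Yn\cdot\frac{n_0}{Y^\circ+1},\qquad \xi(x,k)=S(x,k)\,\frac{u_{x+k}}{u_x}.
\]
We use the short groups in bins $x<Q$ and the harmonic groups in bins $x\ge Q$. Variables from different bins are independent.

Let $m=\E Y^\circ\ge N\mu\delta/2\ge cB^{1-\alpha}$ and $Z=m/(Y^\circ+1)$. Then $\E Z=1-e^{-m}$. The inequality
\[
\frac1{(y+1)^2}\le\frac1{(y+1)(y+2)}+\frac3{(y+1)(y+2)(y+3)},\qquad y\ge0,
\]
gives $\E Z^2\le1+3/m$, and hence $\Var Z\le4/m$.

The ratio $(\E Y/n)/(m/n_0)$ is a weighted average of $r(t-k\delta)/r(t)$ over the bin. The shifted bin lies entirely in $(0,1]$ or entirely in $(-\infty,0]$, so this ratio equals $(u_x/u_{x+k})\{1+O(\delta^{\min(\beta,1)})\}$. Thus $\xi$ is the product of $Y/\E Y$, the independent variable $Z$, and a constant $1+O(\delta^{\min(\beta,1)})$. Also $\E Y\ge n\mu\delta/\chi$, where $\chi\le e^{2F}$ is the supremum of $r(t)/r(t-k\delta)$ over the bin. For any two of the variables $\xi,\xi'$ in the same bin we conclude that
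\begin{equation}\label{eq:moments}
|\E\xi-1|\le\varepsilon:=C\delta^{\min(\beta,1)},\qquad 0\le\Cov(\xi,\xi')\le\frac C{N\delta}+\one\{\text{same group}\}\,\frac{\{1+o(1)\}\chi}{n\mu\delta}.
\end{equation}
By the choice of $\alpha$, we have $\varepsilon\log^2B=o(B^{-1/2})$.

\emph{Step 3: the recursion.} For each $y\in\{Q,\dots,2Q-1\}$, put $U_y(z)=1$ for $z\ge T$. For $z=T-1,\dots,0$ define
\[
U_y(z)=\sum_{d\ge1}P(z,z+d)\,S\big(y+zQ,\ \min(d,T)Q\big)\,U_y(z+d).
\]
Different values of $y$ use disjoint sets of bins, so they give independent variables. Fix $y$, write $\xi_{zd}=\xi(y+zQ,\min(d,T)Q)$, and put $\tilde U_z=U_y(z)/u_{y+zQ}$. Then $\tilde U_z=1$ for $z\ge T$, and $\tilde U_z=\sum_dP(z,z+d)\xi_{zd}\tilde U_{z+d}$ for $z<T$. Let $\omega_z(z')$ be the probability that the chain started at $z$ visits $z'$. Subtracting one and iterating gives
\[
\tilde U_z-1=\sum_{z'=z}^{T-1}\omega_z(z')(\zeta_{z'}+\zeta'_{z'}),
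\]
where
\[
\zeta_z=\sum_dP(z,z+d)(\xi_{zd}-\E\xi_{zd})\tilde U_{z+d},\qquad \zeta'_z=\sum_dP(z,z+d)(\E\xi_{zd}-1)\tilde U_{z+d}.
\]
Let $A=\max_z\lVert\tilde U_z\rVert_2$, which is finite. Then $\lVert\zeta'_z\rVert_2\le\varepsilon A$. Each $\zeta_z$ has mean zero given the bins with larger index, so the $\zeta_z$ are orthogonal. By \eqref{eq:moments}, $\E\zeta_z^2\le A^2s_z$ with
\[
s_z=\frac C{N\delta}+\frac{1+o(1)}{\nu\mu\delta}\sum_{d\ge1}\chi_{zd}\,d(d+1)P(z,z+d)^2 .
\]
Here $\chi_{zd}$ is the value of $\chi$ for $\xi_{zd}$, and the steps $d\ge T$, which share one group, are handled by the Cauchy--Schwarz inequality as in the proof of \cref{thm:period}. Put $\sigma_z^2=\sum_{z'<T}\omega_z(z')^2s_{z'}$ and $\Omega=\max_z\sum_{z'<T}\omega_z(z')$. We have shown that
\begin{equation}\label{eq:recursion}
\lVert\tilde U_z-1\rVert_2\le A(\sigma_z+\varepsilon\Omega),\qquad |\E\tilde U_z-1|\le A\varepsilon\Omega .
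\end{equation}

From a state $1\le z<T$, the chain moves to a state at least $2z$ with probability at least $(H_{2z}-H_z)/H_z\ge1/(2H_T)$. It therefore makes on average at most $2H_T$ visits to each set $[2^k,2^{k+1})\cap[1,T)$, and $\Omega\le C\log^2B$. By \eqref{eq:Ex}, $\sum_dd(d+1)P(z,z+d)^2\le CT$, so $s_z\le C\log B/(B\delta)$. Hence $\max_z\sigma_z^2\le CB^{\alpha-1}\log^3B=o(1)$ and $\varepsilon\Omega=o(B^{-1/2})$. Now \eqref{eq:recursion} gives $A\le1+o(1)A$, so $A=1+o(1)$.

\emph{Step 4: the leading term.} By \cref{lem:chain},
\[
\sigma_0^2\le\frac C{N\delta}+\frac{1+o(1)}{\nu\mu\delta}\sum_{z<T}\sum_{d\ge1}\chi_{zd}\,d(d+1)I(z,d)^2 .
\]
Let $T'=\lfloor T/\log T\rfloor$. If $z<T'$ and $d\le T'$, the two exposure times being compared are both $1-o(1)$, so $\chi_{zd}=1+o(1)$. By \eqref{eq:Ex}, the terms with $z\ge T'$ contribute $O(\log\log T)$ to the double sum. The terms with $z<T'$ and $d>T'$ contribute at most
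\[
C\int_0^{T'}\!\!\int_{T'}^\infty t^{-2}\log^2(1+t/x)\,dt\,dx,
\]
which is finite and does not depend on $T'$. By \cref{lem:chain}, the double sum is therefore at most $\{1+o(1)\}(3/\pi^2)\log T$. Since $Q\delta=\Delta$ and $\nu\Delta\sim B/H_T$, \eqref{eq:sizes} gives $\sigma_0^2/Q\le\{1+o(1)\}\Cstar v+C\rho v$.

Write $W_y=U_y(0)/u_y$, and let $W$ be the average of these $Q$ independent variables. Applying \eqref{eq:recursion} to their variances and their means separately,
\begin{equation}\label{eq:W}
\lVert W-1\rVert_2^2\le\{1+o(1)\}\Cstar v+C\rho v .
\end{equation}

\emph{Step 5: reaching the end of follow-up.} Let $J=\lceil\beta\rceil$. For $0\le q<M$, let $w_{jq}$, $j=0,\dots,J-1$, be the Lagrange weights that evaluate at zero a polynomial of degree $J-1$ from its values at the points $j+q/M$. These weights are uniformly bounded. Since $\lVert e^{-f}\rVert_\beta\le C$, Taylor's theorem gives $\sum_jw_{jq}u_{q+jM}=u_0+O(h^\beta)$. Define
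\[
X=\frac1Q\sum_{q=0}^{M-1}\sum_{j=0}^{J-1}\sum_{i=\ell}^{2\ell-1}w_{jq}\,S\big(q+jM,\ (i-j)M\big)\,U_{q+iM}(0).
\]
As $\ell\ge J$, the ratios here use the short groups, in bins below $Q$, and are independent of all the $W_y$. With $\xi_{qji}=\xi(q+jM,(i-j)M)$,
\[
\frac X{u_0}-W=\frac1Q\sum_{q,i}\Big(\sum_jw_{jq}\frac{u_{q+jM}}{u_0}-1\Big)W_{q+iM}+\frac1Q\sum_{q,j,i}w_{jq}\frac{u_{q+jM}}{u_0}(\xi_{qji}-1)W_{q+iM}.
\]
The first term has $L^2$ norm at most $Ch^\beta$. In the second, replacing each $\xi_{qji}$ by its mean leaves a term of norm at most $C\varepsilon$. Conditionally on the $W_y$, the centred remainder is a sum of independent contributions from $JM$ bins. By \eqref{eq:moments} its second moment is at most
\[
\frac{CM}{Q^2}\Big(\frac{\ell^2}{N\delta}+\frac\ell{n'\delta}\Big)=C\Big(\frac1{Nh}+\frac1{\ell n'h}\Big)\le C\eta^{1/2}v .
\]
Together with \eqref{eq:sizes}, these bounds give
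\begin{equation}\label{eq:X}
\lVert X/u_0-W\rVert_2^2\le C\eta^{1/2}v .
\end{equation}

\emph{Step 6: the logarithm.} Let $\hat f$ be minus the logarithm of the point of $[e^{-F},e^F]$ nearest to $X$. Fix $0<\tau<1$. If $X/u_0\ge1-\tau$, then $|\hat f-f(1)|\le|X/u_0-1|/(1-\tau)$. In all cases $|\hat f-f(1)|\le2F$.

The $W_y$ are independent and nonnegative, and for large $B$ they satisfy $\E W_y\ge1-\tau/4$ and $\E W_y^2\le2$. Hence $\E e^{-\theta W_y}\le\exp\{-\theta(1-\tau/4)+\theta^2\}$ for $\theta>0$. Markov's inequality with $\theta=\tau/8$ gives $\Prob(W<1-\tau/2)\le e^{-Q\tau^2/64}=o(v)$. By \eqref{eq:X}, $\Prob(X/u_0<1-\tau)\le C\tau^{-2}\eta^{1/2}v+o(v)$. Combining this with \eqref{eq:W} and \eqref{eq:X},
\[
\frac{\E\{\hat f-f(1)\}^2}v\le\frac{(\Cstar^{1/2}+C\eta^{1/4})^2}{(1-\tau)^2}+\frac{C\eta^{1/2}}{\tau^2}+o(1).
\]

In the setting of part (ii), $\rho\to0$ and hence $\eta\to0$. Letting $B\to\infty$ and then $\tau\to0$ proves that part. Taking $\tau=\frac12$ gives $R(N,B)\le Cv$ whenever $\rho\le\rho_0$ and $B$ is large. If $\rho>\rho_0$ and $N$ is large, use instead the smaller budget $B'>e^2$ that solves $\log^2B'/B'=N^{-\gamma}/\rho_0$. This gives $R(N,B)\le R(N,B')\le CN^{-\gamma}$. When $B$ or $N$ is bounded, the estimator $\hat f=0$ suffices. This proves part (i). \qed

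\paragraph{Proof of \cref{cor:needed}.} By \cref{thm:main}(i), $R(N,N)$ has order $N^{-\gamma}$. The condition $\log^2B/B=O(N^{-\gamma})$ forces $\log B$ to have the same order as $\log N$. It is therefore equivalent to $B\ge cN^\gamma\log^2N$ for some $c>0$. \qed

\paragraph{Proof of \cref{thm:waves}.} (i) Let $d$ be the common delay, so that at most $B/d$ participants are delayed, and put $w=B^{-1/(2\beta+1)}$. If $d\le2w$, apply \cref{lem:info} with $g(t)=t$ on $(0,1]$ and a constant $a$. Then $\mathcal I\le C(B/d)d^2\le CBw$. If $d>2w$, take
\[
g(t)=\sum_{k\ge0}(1-kd)_+\,\psi\Big(\frac{1-kd-t}w\Big),\qquad 0<t\le1 .
\]
The terms have disjoint supports, so $g(1)=1$ and $\lVert g\rVert_\beta\le Cw^{-\beta}$. On $(0,1]$, the difference $g(t)-g(t-d)$ vanishes outside at most $3/d$ intervals of length $2w$. On these intervals it is at most $d$ in absolute value if $t>d$. If $t\le d$ it is at most $2d$, because then $1-kd\le t+w\le2d$. So again $\mathcal I\le CBw$, now with $a=cw^\beta$. In both cases the risk is at least $c/(Bw+w^{-2\beta})$, and $Bw=w^{-2\beta}=B^\gamma$.

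(ii) Let class $k$ have total delay $B_k$ and mean delay $d_k$. For this class,
\[
\sum_i\min(w,D_i^2/w)\le c_0B_k\min(w/d_k,\ d_k/w).
\]
Put $z=B^{1/(4K\beta+1)}$. On the logarithmic scale, $K$ open intervals of length $2\log z$ cannot cover a closed interval of length $2K\log z$. Some $w\in[z^{-2K},1]$ therefore lies outside every interval $(d_k/z,\,d_kz)$. For this $w$, \eqref{eq:bump} is at least $c/(c_0B/z+z^{4K\beta})$, and $B/z=z^{4K\beta}$. \qed

\paragraph{Proof of \cref{thm:unique}.} Each $\Pi_B$ has mass at most one. Let $\Pi$ be a vague limit along a subsequence. By \eqref{eq:logbound} and the assumed value of the risk, $(\int\varphi)^2\le\int\varphi^2\,d\Pi$ for every smooth $\varphi\ge0$ with compact support in $(0,1)$. Let $k$ be smooth on $[0,1]$, and let $\varphi$ increase to $1+\theta k$ on $(0,1)$, where $|\theta|$ is small. Then
\[
\Big(1+\theta\int_0^1k\Big)^2\le\int_{(0,1)}(1+\theta k)^2\,d\Pi .
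\]
At $\theta=0$ this shows that $\Pi$ gives mass one to $(0,1)$. Comparing first-order terms for both signs of $\theta$ gives $\int k\,d\Pi=\int_0^1k$. So $\Pi$ is uniform, and since no mass is lost the convergence is weak. \qed

\paragraph{Proof of \cref{prop:first}.} Stopping at the first case multiplies each intensity by an at-risk indicator, which leaves the bound of \cref{lem:info} valid. The perturbations used for \cref{thm:main} satisfy the new restriction when $a\lVert g\rVert_\infty$ is small, and this can be arranged in both families. The lower bounds therefore hold.

For the upper bounds fix $0<\pi_0<e^{-\Lambda}$. Construct the schedule of Step~1 for $(\lfloor\pi_0N\rfloor,\pi_0B)$, reducing the budget as in Step~6 if necessary, and enlarge each group from size $n$ to $\lfloor n/\pi_0\rfloor$. The enlarged schedule is feasible for $(N,B)$. In each group, analyse a panel of $n$ members. Whenever a panel member has a case, replace that member by one from the same group who has had none. If the supply runs out, continue with fictitious participants who follow the same model.

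The panel counts have the deterministic intensities $n\lambda(t)r(t-D)$. They are therefore independent Poisson processes, as required in Steps~2--6. No fictitious participant is needed if at least $n$ members of each enlarged group are free of disease at time $1$. Each member is free of disease with probability at least $e^{-\Lambda}>\pi_0$, so by Hoeffding's inequality a group fails with probability at most $e^{-cn}$. There are at most $T+2\ell$ groups, and every group size exceeds a positive power of the budget used. Reporting $\hat f=0$ after a failure thus adds a negligible amount to the risk. The constant in part (ii) becomes $\Cstar/\pi_0$, and we let $\pi_0$ increase to $e^{-\Lambda}$. \qed

\paragraph{Proof of \cref{prop:interior}.} For the upper bounds, run the construction on $(0,s]$. Rescaling this interval to $(0,1]$ replaces $(\mu,B)$ by $(s\mu,B/s)$, which leaves $\Cstar\log^2B/B$ unchanged to first order. The lower bound $cN^{-\gamma}$ follows from \cref{lem:info} with $g(t)=\psi\{(s-t)/w\}$ and $w=sN^{-1/(2\beta+1)}$.

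For the other lower bound take $g(t)=G(|s-t|)$, with $\varphi\le1$ and $a$ as before. The bound on $\lVert g\rVert_\beta$ still holds, because $G$ is constant near zero. Since $|G'(y)|\le1/y$,
\[
\int_0^1\{g(t)-g(t-D)\}^2dt\le\int_{-\infty}^\infty\log^2|1+D/x|\,dx=\pi^2D .
\]
The three ranges $x<-D$, $-D<x<0$ and $x>0$ each contribute $\pi^2D/3$. If $D\le x_1^{1/2}$, then $r_0(t-D)/r_0(t)=1+o(1)$ wherever the integrand is nonzero. If $D>x_1^{1/2}$, the integral is at most $C\LL^2x_1=o(D)$. Hence $\mathcal I\le\{1+o(1)\}\pi^2\mu B$. Letting $\int\varphi$ approach one gives the constant $\Cstar/3$. \qed

\end{document}
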